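# The exact rate of convergence in the lookdown construction of tree-valued Fleming–Viot processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gufler proved that the empirical measures of the first $n$ levels of the $\Xi$-lookdown model converge in the Prohorov metric of the lookdown space, almost surely and locally uniformly in time. We determine the order of this uniform error for every dust-free $\Xi$. Under Limic's regularity condition, which covers all $\Lambda$-coalescents, we find its exact almost sure asymptotics. The error is asymptotic to $(2n)^{-1/3}$ in the Kingman case and to $2\log\log n/\log n$ in the Bolthausen–Sznitman case. We also identify the atoms of the limiting measures at all times simultaneously.

## 1. Setting and results

### 1.1 The model

Let $\Delta=\{x_1\ge x_2\ge\dots\ge0:\ |x|:=\sum_i x_i\le1\}$. Let $\Xi=a\delta_0+\Xi_0$ be a finite measure on $\Delta$ of total mass $|\Xi|$, with $\Xi_0\{0\}=0$. Put $\nu(dx)=\Xi_0(dx)/\sum_i x_i^2$.

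Under the paintbox law $P_x$ on partitions of $\mathbb N$, each integer independently receives colour $i$ with probability $x_i$, or stays a singleton with probability $1-|x|$. Let $\pi_{ij}$ be the partition whose only non-singleton block is $\{i,j\}$, and put
$$H=\int P_x\,\nu(dx)+a\sum_{i<j}\delta_{\pi_{ij}}.$$

The *events* are the points $(t,\pi)$ of a Poisson process of intensity $dt\,H(d\pi)$, $t>0$. At an event, the levels in the $i$-th block of $\pi$ descend from level $i$, where blocks are ordered by their least elements. We keep $x$ as a mark of the event, with $x=0$ for the events $\pi_{ij}$. Let $\Theta_0$ be the set of times of events with $x\ne0$.

Write $(t,i)$ for the individual on level $i$ at time $t$. The individuals at time $0$ are an independent i.i.d. sample from a metric measure space $(X,d_X,\mu)$. The distance $\rho((s,i),(t,j))$ is $s+t-2\tau$ if the two ancestral lines meet at time $\tau$. If they do not meet, it is $s+t$ plus the distance of their ancestors at time $0$. The completed metric quotient is the *lookdown space* $(Z,\rho)$ of [G]. Put
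$$\mu^n_t=\frac1n\sum_{i\le n}\delta_{(t,i)}.$$

Unless stated otherwise, $\Xi$ is *dust-free*: $a>0$ or $\int|x|\,\nu(dx)=\infty$.

### 1.2 Previous results

Gufler's main theorem [G, Theorem 3.1] states that almost surely there are probability measures $\mu_t$ on $Z$ with the following properties.

1. The Prohorov distance $D_n(t):=d_P(\mu^n_t,\mu_t)$ tends to $0$ uniformly on every $[0,T]$.
2. The path $t\mapsto\mu_t$ is càdlàg with jump set $\Theta_0$.
3. For $t\in\Theta_0$, $\mu_t$ has atoms and $\mu_{t-}$ has none.

In the case with dust, [G, Theorem 3.10] gives the same convergence for the empirical measures $m_t^n$ of the pairs $(z(t,i),v_t(i))$, with limit $m_t$. Here $z(t,i)$ is the parent of $(t,i)$ in the extended lookdown space and $v_t(i)$ is the distance to it.

These theorems extend the measure-valued results of [DK, B+] and give a pathwise form of the convergence in [GPW]. See also the survey [KW]. They state no rate, and I know of no later rate for $D_n$, even in the Kingman case.

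The small-scale genealogy at a *fixed* time is studied in [BLG, BBL, L1, L2]. In the Kingman case, Depperschmidt, Greven and Pfaffelhuber [DGP] prove that the law of large numbers for the number of ancestors, and the absence of atoms, hold at all positive times.

### 1.3 New results

For a probability measure $\alpha$ on a complete separable metric space, let $\alpha^n$ be the empirical measure of $n$ i.i.d. points with law $\alpha$, and put $e_n(\alpha)=E\,d_P(\alpha^n,\alpha)$.

**Theorem 1 (comparison with independent sampling).** Almost surely, for every $T$ and all sufficiently large $n$,
$$\sup_{0\le t\le T}|D_n(t)-e_n(\mu_t)|\le4\sqrt{(\log n)/n}.$$
If $\Xi$ has dust, the same holds with $m^n_t,m_t$ in place of $\mu_t^n,\mu_t$.

For $q>0$ and $0<\beta\le1$ define
$$d_q(x)=\frac1q\sum_i(e^{-qx_i}-1+qx_i),\qquad \phi_\beta(q)=\frac{aq}2+\int\min\{d_q(x),\beta\}\,\nu(dx),\qquad\phi=\phi_1.$$
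Let $L(n)$ be the largest integer $\ell\ge0$ such that
$$\phi_{j/\ell}(4^{j-\ell}n)\ge j2^\ell\qquad\text{for }j=1,\dots,\ell,\tag{1}$$
and put $\omega_n=2^{-L(n)}$. Throughout, $J\subset(0,\infty)$ denotes a compact interval of positive length.

**Theorem 2 (the order, for every dust-free $\Xi$).** There are absolute constants $0<c_1<c_2<\infty$ such that almost surely, for every $J$ and all sufficiently large $n$,
$$c_1\omega_n\le\sup_{t\in J}D_n(t)\le c_2\omega_n .$$
If $X$ is ultrametric, then also, for every $T>0$ and all sufficiently large $n$,
$$c_1(\omega_n+e_n(\mu))\le\sup_{0\le t\le T}D_n(t)\le c_2(\omega_n+e_n(\mu)).$$

Limic's regularity condition [L1] is
$$\int|x|^2\,\nu(dx)<\infty.\tag{R}$$
It holds for every $\Lambda$-coalescent, that is, whenever $x_2=0$ for $\Xi$-almost all $x$.

Put $\psi(q)=q\phi(q)$, and let $u_h(\lambda)$ solve $\partial_hu_h=-\psi(u_h)$, $u_0(\lambda)=\lambda$. In Section 6.1 we check that for $h>0$ one has $u_h(\lambda)=\int(1-e^{-\lambda p})M_h(dp)$ for a measure $M_h$ on $(0,\infty)$. We also check that the equation
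$$\varepsilon_n=\frac1n\int g(np)\,M_{\varepsilon_n/2}(dp),\qquad g(y)=e^{-y}\frac{y^{\lfloor y\rfloor+1}}{\lfloor y\rfloor!},\tag{2}$$
has a unique solution $\varepsilon_n>0$.

**Theorem 3 (exact asymptotics).** Assume (R). Almost surely,
$$\frac1{\varepsilon_n}\sup_{t\in J}D_n(t)\to1\ \text{ for every }J,\qquad\frac{D_n(t)}{\varepsilon_n}\to1\ \text{ for every }t\in(0,\infty)\setminus\Theta_0.$$

Neither regular variation nor coming down from infinity is assumed.

**Proposition 4 (examples).**

(a) If $\psi(q)\sim Aq^{1+\kappa}$ as $q\to\infty$, with $0<\kappa\le1$, then
$$\varepsilon_n\sim\Big(\frac{2b_\kappa^{2\kappa}}{A\kappa\,n^\kappa}\Big)^{1/(2\kappa+1)},\qquad b_\kappa=\frac{B(\frac1{2\kappa},\frac1{2\kappa})}{2\sqrt2\,\pi\kappa},$$
where $B$ is the beta function. In particular $\varepsilon_n\sim(2an)^{-1/3}$ whenever $a>0$. The Beta$(2-\alpha,\alpha)$-coalescent, $1<\alpha<2$, has $\kappa=\alpha-1$ and $A\kappa=1/\Gamma(\alpha+1)$.

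(b) If $\phi(q\phi(q)^{-6})\sim\phi(q)$, then $\varepsilon_n\sim2\log\phi(n)/\phi(n)$. This covers the Bolthausen–Sznitman coalescent, where $\phi(q)\sim\log q$.

(c) Let $0<\kappa<1$, and let $\nu$ give mass $k^{\kappa-1}$ to the point with $k$ entries equal to $1/k$, for each $k\ge1$. (This is a symmetric coalescent in the sense of [GMS].) Then $\omega_n/\varepsilon_n$ has order $(\log n)^{(1-\kappa)/(2\kappa+1)}$. Hence (R) cannot be dropped from Theorem 3.

**Theorem 5 (atoms).** Almost surely the following holds for all $t>0$. If $t\notin\Theta_0$, then $\mu_t$ has no atoms. If an event with mark $x\ne0$ occurs at $t$, then the atoms of $\mu_t$ are exactly the colour classes of that event, with masses $x_i$.

The Gromov–Prohorov distance is at most $d_P$. So our upper bounds also give rates for the convergence of the tree-valued Moran and Cannings processes in [G, Remark 4.11]. We do not claim lower bounds in that metric, or explicit rates in the case with dust.

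Time discretisation combined with concentration goes back to [DK], and bounding empirical distances through partitions to [D]. The comparison with branching processes follows [BLG]. The martingale argument in Section 6.2 adapts [BBL, L1, L2].

**Conventions.** We fix an integer $T$ and write $[m]=\{1,\dots,m\}$. The symbols $\lesssim,\gtrsim,\asymp$ hide absolute constants. Constants in $O(\cdot)$ may depend on $\Xi$, $T$, fixed parameters and, in almost sure statements, the realisation. They do not depend on times or sample sizes.

## 2. Preliminaries

The function $d_q(x)$ increases to $|x|$ as $q\to\infty$ and is at most $\frac q2\sum x_i^2$. Hence $\phi_\beta(q)$ is nondecreasing in both variables, and
$$\beta\phi(q)\le\phi_\beta(q)\le\phi(q)\le|\Xi|q/2,\qquad\phi(\infty)=\infty.\tag{3}$$

### Block counts

Let $Y_k(\pi)$ be $k$ minus the number of blocks of $\pi|_{[k]}$. Backwards in time, an event maps the levels $[k]$ onto $[k-Y_k(\pi)]$.

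For a bounded interval $I\subset(0,\infty)$, let $K_m(I)$ be the number of lines left after tracing the levels $[m]$ back through the events in $I$, with $K_0=0$. It is distributed as the state at time $|I|$ of the chain that starts at $m$ and jumps from $k$ to $k-Y_k(\pi)$ at rate $H(d\pi)$. The maps $m\mapsto K_m(I)$ compose over adjacent intervals. Moreover $K_m(I)\le m$, and $K_m(I)$ is nondecreasing in $m$ and nonincreasing in $I$.

We have
$$0\le d_k(x)-\frac{E_xY_k}k\le\frac12\sum_ix_i^2,\qquad\operatorname{Var}_xY_k\le2E_xY_k,\qquad E_xY_k^2\le k^2|x|^2.\tag{4}$$
The first bound follows from $E_xY_k=\sum_i(kx_i-1+(1-x_i)^k)$. For the second, deleting an element of $[k]$ lowers $Y_k$ by one if that element is not a singleton, and otherwise leaves it unchanged. There are at most $2Y_k$ non-singleton elements, so the Efron–Stein inequality gives the bound. For the third, $Y_k^2\le S(S-1)$, where $S\sim\mathrm{Bin}(k,|x|)$ counts the coloured elements.

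### Families

Let $X_t$ be the closure of $\{t\}\times\mathbb N$ in $Z$. It carries $\mu_t$, and $\min(\rho,2t)$ is an ultrametric on it for $t>0$. So for $0\le s<t$ the relation $\rho<2(t-s)$ splits $X_t$ into countably many clopen classes. Their diameters are at most $2(t-s)$ and their mutual distances are at least $2(t-s)$. The first $m$ levels meet exactly $K_m((s,t])$ classes.

Let $p_i(s,t)$ be the $\mu_t$-masses of the classes, and put
$$k_{s,t}(\lambda)=\sum_i(1-e^{-\lambda p_i(s,t)}).$$
By weak convergence and Scheffé's lemma, the $\mu_t^N$-masses converge to $(p_i(s,t))$ in $\ell^1$, for all $s<t$.

### Facts used from [G]

Put $y_i(t)=(t,i)$ in the dust-free case and $y_i(t)=(z(t,i),v_t(i))$ in the case with dust. Without dust, an *$N$-event* is one that joins two of the first $N$ levels. With dust, it is one in which some level of $[N]$ lies in a non-singleton block. In both cases $N$-events occur at rate $O(N^2)$. Besides the convergence theorems quoted above, we use two facts.

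* If $(s,t]$ contains no $N$-event, then $y_i(s)$ and $y_i(t)$ are at distance $t-s$ for $i\le N$ [G, Sections 2 and 5.3].
* For fixed $t$, the distance matrix of $(y_i(t))_i$ is exchangeable [G, Lemma 6.4].

It follows that *for fixed $t$ this matrix is distributed as that of a conditionally i.i.d. sample from $\mu_t$* (respectively $m_t$). Indeed, sample $k$ levels from $[N]$ with replacement and let $N\to\infty$. By weak convergence, their distance matrix converges in law to that of a $\mu_t$-sample. By exchangeability, it converges in law to that of the first $k$ levels.

All statistics below to which we apply this remark are functions of finite submatrices, or limits of such functions. So at fixed times we may use any probability bound that holds uniformly for i.i.d. samples.

## 3. Uniform comparison with independent sampling

Let $c_n(\alpha)$ be the expected number of distinct values in an i.i.d. $n$-sample from $\alpha$.

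**Lemma 6.** Let $\alpha^N$, $N\ge1$, be the empirical measures of one i.i.d. sequence $\xi_1,\xi_2,\dots$ with law $\alpha$. Let $F_n(\cdot)$ be any of $d_P(\alpha^n,\cdot)$, $e_n(\cdot)$, $c_n(\cdot)/n$. There are absolute constants $c,C>0$ such that for $N\ge n^4$,
$$P\big(|F_n(\alpha^N)-F_n(\alpha)|>CN^{-1/4}\big)\le Ce^{-c\sqrt N}.$$

*Proof.* For any probability measure $\beta$,
$$d_P(\alpha^n,\beta)=\inf\{r:\alpha^n(A)\le\beta(A^r)+r\text{ for all }A\subset\{\xi_1,\dots,\xi_n\}\},$$
where $A^r$ is the $r$-neighbourhood of $A$. Let $\beta$ be the empirical measure of $\xi_{n+1},\dots,\xi_{n+N}$. It is within $n/N$ of $\alpha^N$ in total variation. Condition on $\xi_1,\dots,\xi_n$ and apply the Dvoretzky–Kiefer–Wolfowitz inequality to the distances from each $A$. This gives
$$P\Big(\sup_{A,r}|\beta(A^r)-\alpha(A^r)|>N^{-1/4}\Big)\le2^{n+1}e^{-2\sqrt N},$$
which proves the first case.

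By coupling samples, the other two functionals are $2$-Lipschitz in total variation. Changing one $\xi_i$ thus changes $F_n(\alpha^N)$ by at most $2/N$. McDiarmid's inequality gives the required concentration about the mean.

It remains to estimate the means. Samples of size $n$ from $[N]$ with and without replacement can be coupled to differ in at most $n^2/N$ places on average. Hence $Ec_n(\alpha^N)/n$ is within $n/N$ of $c_n(\alpha)/n$, and $Ee_n(\alpha^N)$ is within $n/N$ of $Ed_P(\alpha^n,\alpha^N)$. By the first case, the latter is within an absolute multiple of $N^{-1/4}$ of $e_n(\alpha)$. ∎

We prove Theorem 1 together with the following estimate for dust-free $\Xi$.

**Proposition 7.** Almost surely, uniformly in $0\le s<t\le T$ and $\lambda>0$,
$$K_{\lfloor\lambda\rfloor}((s,t])=k_{s,t}(\lambda)+O(\lambda^{3/5}).\tag{5}$$

*Proof of Theorem 1 and Proposition 7.* **Step 1: a grid.** Let $\mathbb G_N=N^{-6}\mathbb Z\cap[0,T]$. The probability that some cell of this grid contains two $N$-events is $O(N^6\cdot N^{-8})$. By Borel–Cantelli, for large $N$ no cell does.

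For such $N$, round each $t\in[0,T]$ to an endpoint $t_N$ of its cell so that $(0,t]$ and $(0,t_N]$ contain the same $N$-events. Choose the left endpoint when both qualify. The map $t\mapsto t_N$ is nondecreasing.

**Step 2: reduction to the grid.** Consider three statistics $f_{n,N}(\mathbf t)$. The first two, with $\mathbf t=t$, are $d_P(\mu_t^n,\mu_t^N)$ and $e_n(\mu_t^N)$. The third, with $\mathbf t=(s,t)$ and $s\le t$, is $c_n/n$ evaluated at the empirical distribution of the time-$s$ ancestral levels of $(t,1),\dots,(t,N)$.

As $N\to\infty$ they converge for every $\mathbf t$. The limits $f_n(\mathbf t)$ are
$$D_n(t),\qquad e_n(\mu_t),\qquad\frac1n\sum_i\big(1-(1-p_i(s,t))^n\big).$$
Here we use that $e_n$ is weakly continuous. For $s=t$ the third limit is $1$, which corresponds to a diffuse $\alpha$ in Lemma 6.

By Step 1, for $n\le N'\le N$,
$$|f_{n,N'}(\mathbf t)-f_{n,N'}(\mathbf t_N)|\le2N^{-6}.\tag{6}$$
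By Lemma 6 and Borel–Cantelli, for all large $N$, all $n\le N^{1/4}$ and all $\mathbf t$ with coordinates in $\mathbb G_{2N}$,
$$f_{n,N}(\mathbf t)-f_n(\mathbf t)=O(N^{-1/4}).\tag{7}$$

Since $\mathbb G_{2N}\subset\mathbb G_{4N}$, we may apply (7) at $\mathbf t_{2N}$ for both $N$ and $2N$. With (6) this gives $f_{n,N}(\mathbf t)-f_{n,2N}(\mathbf t)=O(N^{-1/4})$ for *every* $\mathbf t$. Summing over $N=2^in^4$, $i\ge0$, gives $f_{n,n^4}(\mathbf t)-f_n(\mathbf t)=O(1/n)$. Using (6) once more,
$$\sup_{\mathbf t}|f_n(\mathbf t)-f_n(\mathbf t_{n^4})|=O(1/n).\tag{8}$$

**Step 3: concentration on the grid.** Changing one sample point changes the Prohorov distance by at most $1/n$. McDiarmid's inequality gives, for fixed $t$,
$$P\big(|D_n(t)-e_n(\mu_t)|>3.9\sqrt{(\log n)/n}\big)\le2n^{-30}.$$
The grid $\mathbb G_{n^4}$ has $O(n^{24})$ points. Borel–Cantelli and (8) prove Theorem 1. The argument for the first two statistics applies verbatim to $m_t^n$.

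Likewise, for the third statistic,
$$P\big(|K_n((s,t])-nf_n(s,t)|>6\sqrt{n\log n}\big)\le2n^{-72}.$$
There are $O(n^{48})$ grid pairs, and rounding does not change $K_n$. So $K_n((s,t])=nf_n(s,t)+O(n^{3/5})$ uniformly. The inequality $0\le e^{-np}-(1-p)^n\le np^2e^{-np}\le p$ gives $|nf_n(s,t)-k_{s,t}(n)|\le1$. Finally, $k_{s,t}$ is $1$-Lipschitz and vanishes at $0$, so (5) holds for all real $\lambda>0$. ∎

*Proof of Theorem 5.* Let $t>0$ and let $b$ be the total mass of the atoms of $\mu_t$. Let $x$ be the mark of the event at $t$, with $x=0$ if there is none. By subadditivity and dominated convergence, uniformly in $s<t$,
$$k_{s,t}(m)\le(1-b)m+\sum_z(1-e^{-m\mu_t\{z\}})=(1-b)m+o(m).$$
For each $m$ choose $s<t$ so that $(s,t)$ contains no $m$-event. The law of large numbers holds for each of the countably many paintboxes, so $K_m((s,t])=(1-|x|)m+o(m)$. By (5), $b\le|x|$.

Conversely, the $i$-th colour class is a single point of $Z$, and its $\mu_t$-mass is at least $x_i$ by the portmanteau theorem. Different colours give different points. So these are all the atoms, and their masses are exactly $x_i$. ∎

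## 4. From family sizes to the Prohorov distance

If $\mathcal P_y$ is Poisson with mean $y$, a telescoping sum gives $g(y)=E(y-\mathcal P_y)^+=\frac12E|\mathcal P_y-y|$. Thus $g$ is continuous. Differentiating between integers shows that $g$ is nondecreasing and $g(y)/y$ is nonincreasing, so $g$ is subadditive. Also $g(y)\sim y$ at $0$ and $g(y)\sim\sqrt{y/2\pi}$ at infinity. Therefore
$$g(y)\asymp\min(y,\sqrt y)\asymp g_0(y):=\int_0^1(1-e^{-\theta y})\theta^{-3/2}\,d\theta.\tag{9}$$

Call $w$ *admissible* if $w(\lambda)=\int(1-e^{-\lambda p})M(dp)$ for a measure $M$ on $(0,\infty)$ with $\int p\,M(dp)\le1$. Such a $w$ is nondecreasing, concave, subadditive and $1$-Lipschitz. Put
$$G_n(w)=\frac1n\int g(np)\,M(dp)\le1,\qquad\|f\|_n=n^{-1/2}\int_0^nf(\lambda)\lambda^{-3/2}\,d\lambda.$$
Then $G_n(w)$ is nonincreasing in $n$. By (9) and direct integration,
$$G_n(w)\asymp\|w\|_n,\qquad\|\lambda^{3/5}\|_n=10n^{-2/5}.\tag{10}$$

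**Lemma 8.** Suppose a space is partitioned into countably many sets of diameter at most $r>0$ and mutual distance at least $r$. Let $p_i$ be their masses under a probability measure $\alpha$, and let $w(\lambda)=\sum_i(1-e^{-\lambda p_i})$. Then
$$\min(r,G_n(w))-n^{-1/2}\le e_n(\alpha)\le\max(r,G_n(w))+n^{-1/2}.$$

*Proof.* Let $n_i$ be the sample counts and $W=\frac12\sum_i|n_i/n-p_i|$. A maximal coupling of the classes gives $d_P(\alpha^n,\alpha)\le\max(r,W)$. Testing with the union of the classes where $n_i/n>p_i$ gives $d_P(\alpha^n,\alpha)\ge\min(r,W)$.

Replace the sample size by $\mathcal P_n$, keeping the normalisation $1/n$. This changes $W$ by at most $|\mathcal P_n-n|/2n$, and the new mean is $G_n(w)$. Also $\operatorname{Var}W\le1/(4n)$ by bounded differences. Hence $E|W-G_n(w)|\le n^{-1/2}$. ∎

Together with Theorem 1 this gives, almost surely for all large $n$ and all $0<h\le t\le T$,
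$$\min\{2h,G_n(k_{t-h,t})\}-n^{-2/5}\le D_n(t)\le\max\{2h,G_n(k_{t-h,t})\}+n^{-2/5}.\tag{11}$$

## 5. Proof of Theorem 2

By the monotonicity of $\phi_\beta(q)$, condition (1) is preserved when $n$ increases or $\ell$ decreases. By (3) it holds for each $\ell$ once $n$ is large. Let $N_\ell$ be the least $n$ for which it holds. Then $L(n)=\ell$ exactly when $N_\ell\le n<N_{\ell+1}$.

Taking $j=1$ in (1) and using (3) gives $8^\ell\le2|\Xi|N_\ell$ for $\ell\ge1$. In particular
$$N_\ell^{-2/5}=o(2^{-\ell}),\qquad n^{-2/5}=o(\omega_n).\tag{12}$$

### 5.1 Upper bound

Let $\ell$ be large, $n=N_\ell$, and $q_i=4^{i-\ell}n$ for $i\ge0$. Fix $1\le j\le\ell$ and put $\beta=j/\ell$ and $\theta=1/\beta$. For $k>q_j$, (1) and (3) give $k\ge2^{\ell+1}/|\Xi|\ge\ell$, so $\beta k\ge1$.

Write $Y=Y_k$. Since $1-e^{-z}\ge z/(1+z)$,
$$1-(1-Y/k)^\theta\ge\frac Y{Y+\beta k}.$$
By Cauchy–Schwarz and (4),
$$E_x\frac Y{Y+\beta k}\ge\frac{(E_xY)^2}{E_x[Y(Y+\beta k)]}\ge\frac{E_xY}{E_xY+3\beta k}\ge\frac\theta4\min\Big(\frac{E_xY}k,\beta\Big).$$
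The binary events contribute at least $a\binom k2/(2\beta k)=\theta a(k-1)/4$. By (4) and (1),
$$\int\big(1-(1-Y_k/k)^\theta\big)\,dH\ge\frac\theta4\Big(\phi_\beta(k)-\frac{|\Xi|}2\Big)\ge\frac{\ell2^\ell}8 .$$

Let $K(v)$ be the block-counting chain. The last bound shows that $K(v)^\theta e^{v\ell2^\ell/8}$, stopped when $K\le q_j$, is a supermartingale. For $|I|=40\cdot2^{-\ell}$ it follows that
$$P\big(K_{\lfloor q_{3j}\rfloor}(I)>q_j\big)\le(q_{3j}/q_j)^\theta e^{-5\ell}=(16e^{-5})^\ell\le8^{-\ell}.$$

Take a union bound over $j\le\ell$ and over $O(2^\ell)$ consecutive intervals of this length covering $(0,T]$. With $h=80\cdot2^{-\ell}$, every window $(t-h,t]\subset(0,T]$ contains one of them. By Borel–Cantelli, for all large $\ell$, every such window satisfies
$$K_{\lfloor\lambda\rfloor}((t-h,t])\le q_j\qquad(\lambda\le q_{3j},\ 1\le j\le\ell).$$
Using $K_{\lfloor\lambda\rfloor}\le\lambda$ for $\lambda\le q_0$, we get
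$$\|K_{\lfloor\cdot\rfloor}((t-h,t])\|_n\le n^{-1/2}\Big(2\sqrt{q_0}+2\sum_{j\ge1}q_jq_{3j-3}^{-1/2}\Big)=18\cdot2^{-\ell}.$$

By (5), (10) and (12), $G_n(k_{t-h,t})\lesssim2^{-\ell}$. Since $G_n$ is nonincreasing in $n$, this holds for all $n\ge N_\ell$. Now (11) gives, for all large $n$,
$$\sup_{80\omega_n\le t\le T}D_n(t)\lesssim\omega_n.\tag{13}$$

### 5.2 Lower bound

It suffices to treat $J$ with rational endpoints. Let $\ell$ be large and $n=N_\ell-1$. Then there is $j\in[\ell]$ with $\phi_\beta(q)<j2^\ell$, where $\beta=j/\ell$ and $q=4^{j-\ell}n$. Note that $2\le q\le n$. Put $m=\lfloor q\rfloor$, and let $I$ have length $h=2^{-\ell}/8$.

Events with $d_q(x)>\beta$ have rate at most $\phi_\beta(q)/\beta\le\ell2^\ell$. So with probability at least $e^{-\ell/8}$ none occurs in $I$. Condition on this. The remaining events are Poisson with an exchangeable intensity $H'$. When there are $k\le m$ lines, a given line takes part in a merger at rate at most
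$$\frac2k\int Y_k\,dH'\le2\phi_\beta(q)\le2j2^\ell.$$
Each line therefore avoids all mergers with probability at least $e^{-j/4}$. So the conditional mean of $K_m(I)$ is at least $me^{-j/4}$. Since $K_m(I)\le m$, we obtain unconditionally
$$P\big(K_m(I)\ge\tfrac12me^{-j/4}\big)\ge\tfrac12e^{-j/4}e^{-\ell/8}\ge\tfrac12e^{-3\ell/8}.$$

The interval $J$ contains $\lfloor|J|/h\rfloor$ disjoint windows of length $h$, and they are independent. Since $e^{3/8}<2$, Borel–Cantelli gives, for all large $\ell$, some $t\in J$ with $K_m((t-h,t])\ge2^{-j-2}q$.

Write $k=k_{t-h,t}$. Concavity gives $k(\lambda)\ge\lambda k(q)/q$ for $\lambda\le q$. By (5),
$$\|k\|_n\ge2(nq)^{-1/2}k(q)\ge2^{-\ell-1}-O(n^{-2/5}).$$
Thus $G_{n'}(k)\gtrsim2^{-\ell}$ for every $n'<N_\ell$, in particular whenever $L(n')=\ell-1$. By (11) and (12), $\sup_JD_{n'}\gtrsim\omega_{n'}$ for all large $n'$.

### 5.3 Times near zero

Let $X$ be ultrametric. We have $e_n(\mu_0)=e_n(\mu)$, because $\mu_0$ is an isometric image of $\mu$ [G, Lemma 3.2]. The lower bound on $[0,T]$ follows from Section 5.2 and from Theorem 1 at $t=0$.

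For the upper bound, by (13), (8) and Theorem 1 it suffices to bound $e_n(\mu_t)$ for $t\in\mathbb G_{n^4}$ with $t\le81\omega_n$.

Put $r=e_n(\mu)+2n^{-1/2}$. Partition the ultrametric space $X_t$ into open balls of radius $r+2t$, and let $w_t$ be the function of Lemma 8 for $\mu_t$ and this partition. At $t=0$ that lemma gives $\min(r,G_n(w_0))<r$, so $G_n(w_0)<r$.

Let $K'_m(t)$ be the number of these balls met by the first $m$ levels. Two individuals share a ball exactly when their ancestors at time $0$ do. The ancestors of the levels $[m]$ lie in $[m]$. Hence $K'_m(t)\le K'_m(0)$.

As in Step 3 of Section 3, McDiarmid's inequality and Borel–Cantelli give $|K_m'(t)-w_t(m)|\le6\sqrt{m\log n}+1$ for large $n$, all $m\le n$ and all $t\in\mathbb G_{n^4}$. Consequently
$$w_t(\lambda)\le w_0(\lambda)+O\big(\min(\lambda,\sqrt{\lambda\log n})\big)\qquad(\lambda\le n).$$
By (10), $G_n(w_t)\lesssim r+O(n^{-1/2}\log^{3/2}n)$. Lemma 8 and (12) now give $e_n(\mu_t)\lesssim e_n(\mu)+\omega_n$. ∎

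## 6. Proof of Theorem 3

### 6.1 Deterministic facts

We have $\psi(q)=aq^2/2+\int(e^{-qy}-1+qy)\,\bar\nu(dy)$, where $\bar\nu=\int\sum_{i:x_i>0}\delta_{x_i}\,\nu(dx)$ has a finite second moment. So $\psi$ is a critical branching mechanism. By the theory of continuous-state branching processes [Li, Chapter 3], $u_h$ is the Laplace exponent of a subordinator, $u_h'(0)=1$, and $u_{h+h'}=u_h\circ u_{h'}$.

The differential equation gives
$$e^{-h\phi(\lambda)}\le u_h(\lambda)/\lambda\le e^{-h\phi(u_h(\lambda))}.\tag{14}$$
Since $\phi(\infty)=\infty$, this forces $u_h(\lambda)/\lambda\to0$ as $\lambda\to\infty$, for $h>0$. So the subordinator has no drift, $u_h$ is admissible, and $p\,M_h(dp)$ is a probability measure.

Let $h_1>0$, $h_2\ge0$ and $c\in[0,1]$, and let $S$ be a subordinator with exponent $u_{h_2}$. The function $w=u_{h_1}(c\,u_{h_2}(\cdot))$ is admissible, with measure $\int M_{h_1}(dy)P(S_{cy}\in\cdot)$ on $(0,\infty)$. Since $g$ is nondecreasing,
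$$G_n(w)=\frac1n\int M_{h_1}(dy)\,Eg(nS_{cy})\le G_n(u_{h_1+h_2}).\tag{15}$$

For $h_2>0$, subadditivity over the jumps of $S$ gives $Eg(nS_y)\le ynG_n(u_{h_2})$. Hence $h\mapsto G_n(u_h)$ is nonincreasing. It is also continuous. Indeed, it is the integral of the bounded continuous function $g(np)/(np)$ against $p\,M_h(dp)$, whose Laplace transform $u_h'(\lambda)$ is continuous in $h$.

So equation (2), which reads $\varepsilon_n=G_n(u_{\varepsilon_n/2})$, has a unique solution. Dominated convergence gives $G_n(u_h)\to0$ for fixed $h$, so $\varepsilon_n\to0$. By (14) and (3), $u_h(\lambda)\ge\lambda e^{-|\Xi|/2}$ for $\lambda\le1/h$. By (10), $\varepsilon_n$ is then at least a constant times $\min(1,(n\varepsilon_n)^{-1/2})$. Hence
$$n^{-1/3}=O(\varepsilon_n).\tag{16}$$

**Lemma 9.** For every $\zeta>0$ there is $C_\zeta$ with the following property. Let $w,\tilde w,u$ be admissible, $0<\delta\le1$ and $B_1,B_2\ge0$. Suppose that
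$$|w(\lambda)-\tilde w(\lambda)|\le5u(\delta\lambda)+B_1\lambda+B_2\lambda^{3/5}\qquad(\lambda>0).$$
Then
$$|G_n(w)-G_n(\tilde w)|\le\zeta\big(G_n(w)+G_n(\tilde w)\big)+C_\zeta\big(\sqrt\delta\,G_n(u)+B_1+B_2n^{-2/5}\big).$$

*Proof.* Let $c_0=1/(2\sqrt2\pi)$. Since $g_0(y)\sim2\sqrt{\pi y}$, the function $f=g-c_0g_0$ is $o(g)$ at infinity. Choose a continuous compactly supported cutoff $\chi$ on $[0,\infty)$ with $|f(1-\chi)|\le\zeta g/2$.

The function $f(y)\chi(y)/(1-e^{-y})$ extends continuously to $[0,\infty]$, so it is a uniform limit of polynomials in $e^{-y}$. Moreover $1-e^{-y}\lesssim g(y)$. We thus obtain a signed measure
$$\sigma(d\theta)=c_0\theta^{-3/2}1_{(0,1]}(\theta)\,d\theta+\sum_{j=1}^{j_0}a_j\delta_j(d\theta)$$
such that
$$\Big|g(y)-\int(1-e^{-\theta y})\,\sigma(d\theta)\Big|\le\zeta g(y)\qquad(y>0).$$
Integrating gives $|G_n(w)-\frac1n\int w(n\theta)\,\sigma(d\theta)|\le\zeta G_n(w)$, and likewise for $\tilde w$.

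Now integrate the hypothesis at $\lambda=n\theta$ against $|\sigma|/n$. Both $\theta$ and $\theta^{3/5}$ are $|\sigma|$-integrable, which handles the last two terms. The first term is handled by (9) and the bound
$$\int(1-e^{-\theta\delta y})\,|\sigma|(d\theta)\le C_\zeta\min(\delta y,\sqrt{\delta y})\le C_\zeta\sqrt\delta\,\min(y,\sqrt y).\qquad∎$$

### 6.2 Block counts, uniformly in time and sample size

Assume (R) and put $V=a/2+\int|x|^2\nu(dx)$. Call an event *$\gamma$-large* if $|x|>\gamma$. Such events have rate at most $V/\gamma^2$.

**Proposition 10.** For every $\delta\in(0,1)$ there is $\gamma>0$ such that almost surely, for all sufficiently short intervals $I\subset(0,T]$ without a $\gamma$-large event and all $m\ge1$,
$$|K_m(I)-u_{|I|}(m)|\le\delta\,u_{|I|}(m)+O(|I|^2m+m^{3/5}).$$

*Proof.* We prove this with $2\delta$ in place of $\delta$, taking $\gamma=\delta/300$. Delete all $\gamma$-large events. What remains is a dust-free lookdown model, with intensity $H'$ say. In this proof $K$ refers to that model, while $u$ and $\phi$ are unchanged.

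**Step 1: one interval and one $m$.** We show that as $h\to0$, uniformly in $|I|\le2h$ and $m\ge h^{-1/2}$,
$$P\big(|\log(K_m(I)/u_{|I|}(m))|>\delta\big)=O(h^{12}).\tag{17}$$

Let $K(v)$ be the chain started from $m$. For a jump from $k$, put $y=Y_k/k$ and $\xi=-\log(1-y)1_{\{y\le3\gamma\}}$. Then
$$0\le\xi\le\min(2y,6\gamma),\qquad|\xi-y|\le y^2/(3\gamma),\qquad\int y^2\,dH\le V,$$
the last by (4). So $b(k)=\int\xi\,dH'$ satisfies
$$|b(k)-\phi(k)|\le|\Xi|/2+V/\gamma^2+V/(3\gamma).$$

Let $\mathcal M_v$ be the sum of the $\xi$'s up to time $v$, minus $\int_0^vb(K(s))\,ds$. It is a martingale with jumps at most $6\gamma$ and $\langle\mathcal M\rangle_{2h}\le8Vh$. For a martingale starting at $0$ with jumps bounded by $c$ and bracket at most $A$, the Bennett–Freedman inequality states that $P(\sup|\mathcal M|\ge z)\le2(eA/(cz))^{z/c}$. Since $\delta/(24\gamma)>12$, we have $\sup_{v\le2h}|\mathcal M_v|\le\delta/4$ outside an event of probability $O(h^{12})$. We work outside that event.

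Let $\tau$ be the time of the first jump with $y>3\gamma$. For $v<\tau$ and $v\le2h$, the process $z_v=\log(K(v)/u_v(m))$ satisfies
$$z_v=R_v-\int_0^v\big(\phi(K(s))-\phi(u_s(m))\big)\,ds,\qquad|R_v|\le\delta/4+O(h)\le\delta/2.$$
The integrand has the sign of $z_s$, because $\phi$ is nondecreasing. If $z_v>0$, integrating from the last time at which $z\le0$ gives $z_v\le2\sup|R|\le\delta$. The case $z_v<0$ is symmetric. So $|z_v|\le\delta$. By (14) and (3) this implies, for small $h$,
$$K(v)\ge e^{-1}u_{2h}(h^{-1/2})\ge h^{-1/2}/3.$$

From a state $k\ge h^{-1/2}/3$, binary events have $y\le3\gamma$. For $|x|\le\gamma$ and $S\sim\mathrm{Bin}(k,|x|)$, a Chernoff bound gives
$$P_x(Y_k>3\gamma k)\le E[S(S-1);\,S>3\gamma k]\le k^2|x|^2\,P\big(\mathrm{Bin}(k-2,\gamma)>3\gamma k-2\big)\le k^2|x|^2e^{2-\gamma k}.$$
So from such states, jumps with $y>3\gamma$ have rate at most $Vk^2e^{2-\gamma k}=O(h^{12})$. Hence $P(\tau\le2h)=O(h^{12})$, which proves (17).

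**Step 2: all $m$.** By (5) and the concavity of $k_{s,t}$, uniformly over $I=(s,t]\subset(0,T]$,
$$K_{m'}(I)/m'\le K_m(I)/m+O(m^{-2/5})\qquad(m\le m').\tag{18}$$

Let $h=2^{-i}$. Consider the $O(h^{-5})$ intervals $I=(s,t]\subset(0,T]$ with endpoints in $h^3\mathbb Z$ and $0<|I|\le2h$. For each of them write $u=u_{|I|}$. Group the integers $m\ge h^{-5}$ by the value of $\lfloor h^{-2}u(m)/m\rfloor$. Since $u(m)/m$ decreases to $0$, the groups are $O(h^{-2})$ intervals of integers, and only the group with value $0$ is unbounded.

Apply (17) to the endpoints of the groups and to all integers in $[h^{-1/2},h^{-5}]$. The total failure probability is $O(h^2)$, which is summable in $i$. So almost surely no failure occurs for large $i$.

For $m$ inside a group, compare with its endpoints using (18). The error in (18) is $O(h^2)$, and $u(m)/m$ varies by at most $h^2$ on the group. In the unbounded group no lower bound is needed, since $u(m)\le h^2m$ there. For $m<h^{-1/2}$ we have $u(m)/m=1-o(1)$; here we use $K_m\le m$ and (18) with $m'=\lceil h^{-1/2}\rceil$. Altogether, for all these intervals and all $m\ge1$,
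$$|K_m(I)-u_{|I|}(m)|\le2\delta\,u_{|I|}(m)+O(h^2m+m^{3/5}).$$

**Step 3: all intervals.** An interval $I\subset(0,T]$ with $h/2<|I|\le h$ lies between two of the intervals of Step 2 whose lengths are within $2h^3$ of $|I|$. The function $v\mapsto-\partial_vu_v(m)=\psi(u_v(m))$ is nonincreasing with integral at most $m$, so it is at most $m/v$. Changing the length therefore changes $u(m)$ by $O(h^2m)$. Monotonicity of $K_m(I)$ in $I$ finishes the proof. ∎

### 6.3 Conclusion

Fix $\zeta\in(0,1/10)$. Choose $\delta\in(0,1)$ with $C_\zeta\sqrt\delta\le\zeta$, and then $\gamma$ as in Proposition 10. Let $h=\varepsilon_n/2$. For large $n$, each window $(t-h,t]\subset(0,T]$ contains at most one $\gamma$-large event.

If it contains none, put $w_t=u_h$. If it contains the event $(\tau,\pi)$ with mark $x$, put
$$w_t=u_{h_1}(c\,u_{h_2}(\cdot)),\qquad c=1-|x|,\quad h_2=t-\tau,\quad h_1=h-h_2>0.$$
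Write $\mathcal E$ for any term that is $O(h^2m+m^{3/5})$. We claim that
$$|K_m((t-h,t])-w_t(m)|\le5u_h(\delta m)+\mathcal E.\tag{19}$$

Without a large event this is Proposition 10, since $\delta u_h(m)\le u_h(\delta m)$ by concavity.

Otherwise let $i=K_m((\tau,t])$, $j=i-Y_i(\pi)$ and $v=u_{h_2}(m)$. Then $K_m((t-h,t])=K_j((t-h,\tau))$. Proposition 10 gives $|i-v|\le\delta v+\mathcal E$. The law of large numbers for the finitely many large events gives $|j-ci|\le\delta i+O(1)$. Hence $|j-cv|\le3\delta v+\mathcal E$. By subadditivity and concavity,
$$|u_{h_1}(j)-w_t(m)|\le3u_{h_1}(\delta v)+\mathcal E\le3u_h(\delta m)+\mathcal E.$$
Since $j\le i\le2v+\mathcal E$ and $j\le m$, Proposition 10 also gives
$$|K_j((t-h,\tau))-u_{h_1}(j)|\le2\delta u_h(m)+\mathcal E\le2u_h(\delta m)+\mathcal E.$$
This proves (19).

By (5) and the Lipschitz property of $w_t$, for all $\lambda>0$,
$$|k_{t-h,t}(\lambda)-w_t(\lambda)|\le5u_h(\delta\lambda)+O(h^2\lambda+\lambda^{3/5}).$$
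Recall that $G_n(u_h)=\varepsilon_n$. Lemma 9 and (16) give, uniformly in $t\in[h,T]$,
$$|G_n(k_{t-h,t})-G_n(w_t)|\le\zeta\big(G_n(k_{t-h,t})+G_n(w_t)\big)+(\zeta+o(1))\varepsilon_n.$$

By (15), $G_n(w_t)\le\varepsilon_n$, with equality if the window has no large event. Since $2h=\varepsilon_n$, (11) yields, for large $n$:

* $D_n(t)\le(1+4\zeta)\varepsilon_n$ for all $t\in[h,T]$;
* $D_n(t)\ge(1-4\zeta)\varepsilon_n$ if, in addition, $(t-h,t]$ contains no $\gamma$-large event.

Each $t\in(0,T]\setminus\Theta_0$ satisfies the last condition for large $n$, and each $J\subset(0,T]$ contains such a $t$. Letting $\zeta\downarrow0$ and $T\uparrow\infty$ along sequences proves Theorem 3. ∎

## 7. Proof of Proposition 4

**(a)** Put $F(q)=\int_q^\infty dy/\psi(y)\sim q^{-\kappa}/(A\kappa)$, so that $F(u_h(\lambda))=F(\lambda)+h$. Let $v=(A\kappa h)^{-1/\kappa}$. As $h\to0$,
$$u_h(vy)/v\to(1+y^{-\kappa})^{-1/\kappa},\qquad M_h((0,\infty))=u_h(\infty)\sim v.$$
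For small $h$ the first ratio is at most $\min(y,2)$. Dominated convergence gives
$$\int\sqrt p\,M_h(dp)=\frac1{2\sqrt\pi}\int_0^\infty u_h(\lambda)\lambda^{-3/2}\,d\lambda\sim\frac{\sqrt v}{2\sqrt\pi\,\kappa}B\Big(\frac1{2\kappa},\frac1{2\kappa}\Big).$$
For every $\zeta>0$ we have $|g(y)-\sqrt{y/2\pi}|\le\zeta\sqrt y+O(1)$. So $G_n(u_h)\sim b_\kappa\sqrt{v/n}$ whenever $h\to0$ and $v/n\to0$.

This applies when $h$ is any constant multiple of $n^{-\kappa/(2\kappa+1)}$. Solving $2h=b_\kappa\sqrt{v/n}$ and using monotonicity in $h$ gives the formula. If $a>0$, then $\kappa=1$, $A=a/2$ and $b_1^2=1/8$.

**(b)** Put $z=\phi(n)$ and $h=b(\log z)/z$ with $0<b<2$. By (10),
$$G_n(u_h)\asymp\int_0^1\frac{u_h(ny^2)}{ny^2}\,dy.$$
By (14) the integrand is at least $z^{-b}$. For $y\ge z^{-2}$ this gives $u_h(ny^2)\ge nz^{-6}$, and then (14) bounds the integrand above by $z^{-b+o(1)}$. Thus $G_n(u_h)=z^{-b+o(1)}$. For large $n$ this exceeds $2h$ if $b<1$ and is less than $2h$ if $b>1$.

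**(c)** In this part, implicit constants may depend on $\kappa$. A Riemann sum gives
$$\psi(q)=\sum_kk^\kappa(e^{-q/k}-1+q/k)\sim Aq^{1+\kappa}$$
for some $A\in(0,\infty)$. So $\varepsilon_n\asymp n^{-\kappa/(2\kappa+1)}$ by (a).

At the point with $k$ entries $1/k$ we have $d_q\asymp\min(q/k,1)$. Hence for $q\ge1$,
$$\phi_\beta(q)\asymp\sum_kk^{\kappa-1}\min(q/k,\beta)\asymp\beta^{1-\kappa}q^\kappa,$$
while both sides are bounded for $q\le1$. Up to constants, condition (1) for large $\ell$ therefore reads
$$(4^j/j)^\kappa n^\kappa\ge\ell^{1-\kappa}2^{(2\kappa+1)\ell}\qquad(1\le j\le\ell).$$
The case $j=1$ is the most restrictive. This gives $\omega_n\asymp(n^{-\kappa}\log^{1-\kappa}n)^{1/(2\kappa+1)}$. By Theorem 2, $\sup_JD_n/\varepsilon_n\to\infty$ almost surely. ∎
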